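# Nonlinear Time-Domain Ensemble Learning from Chance-Level Students

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-domain ensemble learning combines copies of one student taken at different times. For nonlinear perceptrons, its benefit was first shown numerically, as a reduction of the error by a finite factor. We prove that it can take the error from chance level to zero. The teacher is an $N$-dimensional nonlinear perceptron of generative exponent $k\ge3$. The student performs plain stochastic gradient descent with batch size one and a constant learning rate on $N^{\lceil k/2\rceil+\gamma}$ stored examples, where $\gamma>0$ is arbitrarily small. Its direction cosine with the teacher stays of order $N^{-1/2}$, up to logarithms, at every step. The direction cosine of the ensemble nevertheless tends to one. This was previously known for Langevin dynamics with injected noise. Wei, Damian and Lee conjectured that the injected noise is unnecessary. We establish their conjecture for smooth students, at the sample exponent of their main theorem.

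**Keywords:** ensemble learning, stochastic gradient descent, generalization error, single-index model, statistical mechanics

## 1. Introduction

An ensemble can be formed in two ways. One may train many students and combine them, or train one student and combine its copies at different times. Miyoshi and Okada [1] call the second method time-domain ensemble learning and call the copies *brothers*. In a linear model they found it twice as effective as the first method (see also [2]). In a nonlinear model with a nonmonotonic teacher, they showed numerically that two brothers can do appreciably better than one. Averaging of iterates is also classical in optimization and classification [3, 4]. In all these settings each brother has already learned something, and the ensemble reduces the remaining error.

Some nonlinear teachers are much harder to learn. Their difficulty is measured by the order $k$ of the first Hermite polynomial of the teacher's field about which the label is informative. Online gradient learning then needs about $N^{k-1}$ examples [5]. Smoothing the loss reduces this to $N^{k/2}$ [6, 7], and statistical-query and low-degree lower bounds show that this exponent is optimal within those classes [8].

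To our knowledge, the strongest result on time averaging for such teachers is due to Wei, Damian and Lee [9]. They proved that the time average of Langevin dynamics recovers the teacher from about $N^{\lceil k/2\rceil}$ examples, although the trajectory itself does not approach the teacher. Their dynamics uses full-batch gradients and injected isotropic noise. They conjectured that ordinary stochastic gradient descent (SGD) with batch size one would also work [9, §5.2]. They identified the obstacles as the finite step size and the fact that SGD noise depends on both the student and the data.

In this paper we overcome both obstacles. We show that the brothers sample a high-temperature Gibbs measure accurately enough to inherit its small bias toward the teacher, and we calculate that bias. Every brother stays at chance level, while the ensemble becomes perfect.

The ensembles that we use, and the idea of averaging a student that does not learn, are taken from [9]. Comparing a Markov chain with a diffusion through their generators is standard [10, 11]. Comparison with a signal-free dynamics appears in [12], and our Gibbs calculation is a high-temperature expansion in the style of [13]. The new step is to control the noise of SGD in high dimension to a precision finer than the signal.

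## 2. Model

The teacher $B$ and the student $J^m$ lie on the unit sphere $S\subset\mathbb R^N$, where $m$ is the time step. An input is $x\sim\mathcal N(0,I_N)$. Its label $y$ may be noisy and depends on $x$ only through $v=B\cdot x$. The law of $(v,y)$ does not depend on $N$, and $y$ is sub-Gaussian. For $J\in S$ we write
$$u=J\cdot x,\qquad R=B\cdot J,\qquad \Pi=I-JJ^{\mathsf T}.$$

Let $\mathrm{he}_j$ be the orthonormal Hermite polynomials and $Z$ a standard normal variable. The student has activation $\sigma$, with coefficients $\sigma_j=E[\sigma(Z)\mathrm{he}_j(Z)]$. We fix $k\ge3$ and assume the following.

**(A1)** $E[\mathrm{he}_j(v)\mid y]=0$ for $1\le j<k$.

**(A2)** The function $\sigma$ and each of its derivatives are bounded, $\sigma_j=0$ for $0\le j<k$, and $b\equiv\sigma_kE[y\,\mathrm{he}_k(v)]>0$. If $k$ is even, $\sigma$ is even.

Thus the generative exponent [8] and the information exponent [5] both equal $k$, which is also the convention of [9]. One may take $\sigma$ to be the teacher's link function, but this is not required.

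We store $P$ independent examples $(x_\mu,y_\mu)$ and draw $J^0$ uniformly from $S$. At each step an index $\mu$ is drawn uniformly, with replacement, and
$$J^{m+1}=\frac{J^m+\eta f_\mu\Pi x_\mu}{\|J^m+\eta f_\mu\Pi x_\mu\|},\qquad f_\mu=y_\mu\sigma'(J^m\cdot x_\mu).\tag{1}$$
This is the update in the conjecture of [9]. We fix $0<\gamma\le1/10$ and set
$$P=\lceil N^{\lceil k/2\rceil+\gamma}\rceil,\qquad \eta=\frac{N^\kappa}{\sqrt{NP}}.\tag{2}$$
The number $K$ of brothers satisfies $K\ge NP^2$ and is at most polynomial in $N$.

**Odd Case.** We take $\kappa=3\gamma/4$. The ensemble $J_E$ is the direction of $\bar J=K^{-1}\sum_{m<K}J^m$. This is the ensemble of [1] with uniform weights.

**Even Case.** We take $\kappa=\gamma/4$. Since the dynamics is symmetric under $J\to-J$, the ensemble $J_E$ is the top unit eigenvector of $M=K^{-1}\sum_{m<K}J^m(J^m)^{\mathsf T}$.

## 3. Theory

### 3.1 Generalization error and scales

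Suppose that $y=o(v)\in\{\pm1\}$ and that a direction $J$ classifies by $o(J\cdot x)$. The generalization error $\epsilon_g=\Pr[o(u)\ne o(v)]$ is a continuous function of $R$. It vanishes at $R=1$ and takes its chance value at $R=0$. It therefore suffices to determine direction cosines.

We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le(\log N)^CY$ for large $N$. Constants may depend on $k$, $\gamma$, $\sigma$, the label law and the polynomial bound on $K$. The norm $\|\cdot\|$ is Euclidean or Frobenius, and $T[w]$ contracts one index of a tensor $T$ with $w$. The uniform measure on $S$ is $\omega$, and $\omega(F)=\int F\,d\omega$. Put
$$c=E[y^2]\,E[\sigma'(Z)^2],\quad \delta=\sqrt{N/P},\quad \varepsilon=N^{-\kappa}=\frac{\delta}{\eta N},\quad s=\frac{N^{-k/2}}{\eta},$$
$$\rho=N^{\gamma/(20k)},\quad R_0=\rho N^{-1/2},\quad t_0=\rho^2\eta^2N,\quad t_1=\frac{(\log N)^2}{N}.$$
Here $\delta$ measures the sampling noise and $s$ the signal. Equation (2) gives
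$$\delta\le N^{-(1+\gamma)/2},\quad \varepsilon+\rho^ks\lesssim N^{-\gamma/5},\quad (\rho\eta N)^2+\eta\sqrt N+R_0^{k-2}N^{-1/2}\lesssim\delta,\tag{3}$$
$$\begin{aligned}\text{odd }k:&\quad sN^{-1/2}\asymp\delta N^{\gamma/4},\\ \text{even }k:&\quad s\asymp\delta N^{3\gamma/4},\quad R_0^{k-2}\le\delta,\quad \rho\eta N\le N^{-1/2}.\end{aligned}\tag{4}$$

### 3.2 Averages and fluctuations over the examples

For $J,J'\in S$, let $q=J\cdot J'$ and $\varrho=|q|+|R|+|R'|$. Let $E_0$ denote expectation with $y$ made independent of $x$.

**Lemma 1.** *If $|G(y,u,u')|\le G_*(y)$, then $|EG-E_0G|\le C\varrho^k(EG_*^2)^{1/2}$. If $G$ does not depend on $u'$, then $|R|$ may replace $\varrho$.*

*Proof.* Let $r$ be the length of the projection of $B$ on the span of $J,J'$, and let $z$ be the coordinate of $x$ along this projection. Since $r^2\le\min\{1,(R^2+R'^2)/(1-|q|)\}$, we have $r\le2\varrho$. With a single vector, $r=|R|$.

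The claim is trivial for $r>1/2$. Otherwise Mehler's formula shows that $(y,u,u')$ has density $\sum_jr^jE[\mathrm{he}_j(v)|y]\,\mathrm{he}_j(z)$ with respect to its law under $E_0$. By (A1), this density is within $2r^k$ of $1$ in $L^2$. Apply the Cauchy–Schwarz inequality. ∎

The mean correlation $\bar H(R)=E[y\sigma(u)]=bR^k+\cdots$ is a power series with bounded coefficients. We also have
$$\big\|E[f^2(\Pi x)^{\otimes2}]-c\Pi\big\|\le CR_0^{k-2}\qquad(|R|\le R_0).\tag{5}$$
To see this, let $e$ be the unit vector along $\Pi B$ and $z=e\cdot x$. The expectation equals $E[f^2]\Pi+E[f^2(z^2-1)]ee^{\mathsf T}$. Lemma 1 gives $E f^2=c+O(|R|^k)$, and $\sqrt NR_0^2\le1$. For the second coefficient, expand $E[y^2|v]$ in Hermite polynomials and use $v=Ru+\sqrt{1-R^2}\,z$. Only degrees $j\ge k$ contribute, and degree $j$ contributes $O(j|R|^{j-2})$.

Next consider finitely many functions $\phi(y,u)=y^i\phi_0(u)$ with $\phi_0,\phi_0'$ bounded. For $\|J\|\le1$ define
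$$T_j(J)=\frac1P\sum_\mu\phi(y_\mu,J\cdot x_\mu)\,x_\mu^{\otimes j}-E[\phi\,x^{\otimes j}].$$

**Lemma 2.** *With probability tending to one, $|y_\mu|\le\log N$ and $\|x_\mu\|\le2\sqrt N$ for all $\mu$. Moreover, uniformly in $J$ and unit vectors $w$, for $j$ up to any fixed order,*
$$\|T_j\|\lesssim\delta N^{(j-1)/2},\qquad \|T_j[w]\|\lesssim\delta N^{(j-2)/2}\ \ (j\ge2),\qquad \|T_3\|_{\rm op}\lesssim\delta.$$
*For $j\ge3$, the uncentered average has norm $O^*(N^{(j-2)/2})$.*

*Proof.* Truncation at the stated levels alters the means by less than any power of $1/N$. The truncated quantities are polynomially Lipschitz in $J$ and $w$. It therefore suffices to treat a net of $\exp(O(N\log N))$ points.

We use Adamczak's inequality [14, Theorem 4]. For independent centered Hilbert-valued $X_\mu$, with probability at least $1-4e^{-p}$,
$$\Big\|\sum X_\mu\Big\|\le C\Big(E\Big\|\sum X_\mu\Big\|+\sqrt{pV}+p\,\big\|\max_\mu\|X_\mu\|\big\|_{\psi_1}\Big),$$
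where $V=\sup_{\|A\|=1}\sum E\langle X_\mu,A\rangle^2$. We take $p=N(\log N)^2$.

Wick's formula and Gaussian hypercontractivity give
$$\|\langle x^{\otimes i},A\rangle\|_{L^4}\le CN^{\lfloor i/2\rfloor/2}\|A\|.\tag{6}$$
For $T_j[w]$, the three terms of the inequality are therefore
$$O^*(\delta N^{(j-2)/2}),\qquad O^*(\delta N^{\lfloor(j-1)/2\rfloor/2}),\qquad O^*(\delta^2N^{(j-1)/2}).$$
The first dominates, since $j\ge2$ and $\delta\sqrt N\le1$. Summing squares over a basis of vectors $w$ bounds $\|T_j\|$.

For the scalars $w\cdot T_1$ and $T_3[w_1,w_2,w_3]$, each summand has variance $O(1)$ and $\psi_1$ norm $O^*(\sqrt N)$. This gives $O^*(\delta+\delta^2\sqrt N)=O^*(\delta)$. Finally, (6) bounds $\|E[\phi x^{\otimes j}]\|$ by $CN^{\lfloor j/2\rfloor/2}$, which proves the last claim. ∎

Until §3.7 we fix examples satisfying Lemma 2, except for one averaging step in §3.5. We write $T=T_2$ for the choice $\phi=f^2$. This matrix is the fluctuation of the SGD noise covariance.

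### 3.3 A reference Langevin dynamics

Let $\Xi(J)=P^{-1}\sum_\mu y_\mu\sigma(J\cdot x_\mu)-E[y\sigma(J\cdot x)]$. Choose a smooth even function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define
$$U=\frac2{c\eta}\big[\Xi+\chi(R/R_0)\bar H(R)\big],\qquad d\nu\propto e^Ud\omega,\qquad L=\tfrac12(\Delta+DU\cdot D).$$
Here $D$ and $\Delta$ are the gradient and Laplacian on $S$, whereas $\nabla$ is the Euclidean gradient. For $|R|\le R_0$, the bracket is exactly the empirical correlation that (1) ascends.

The $j$th derivative of $\chi(R/R_0)\bar H(R)$ is $O(R_0^{k-j})$. Lemma 2 and (3) thus give
$$\|\nabla^jU\|+\|\nabla^{j+1}U[w]\|\lesssim N^{1-\gamma/5}N^{(j-1)/2}\qquad(j\ge1,\ \|w\|=1).\tag{7}$$

For antisymmetric $A$, let $\Omega_AF(J)=\nabla F(J)\cdot AJ$. Let $\Omega_\alpha$ correspond to the standard rotation generators $A_\alpha=e_ie_j^{\mathsf T}-e_je_i^{\mathsf T}$, $i<j$. Then $\Delta=\sum_\alpha\Omega_\alpha^2$. Put
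$$\Gamma_j(F)=\sum_{\alpha_1,\dots,\alpha_j}(\Omega_{\alpha_1}\cdots\Omega_{\alpha_j}F)^2,\qquad \Gamma_1(F)=\|DF\|^2.$$
Let $D^jF$ be the symmetric tangent tensor of $j$th derivatives along great circles. The great circle through $J$ with velocity $\xi$ is an orbit of $\xi J^{\mathsf T}-J\xi^{\mathsf T}$, whose coordinate vector in the basis $A_\alpha$ has norm $\|\xi\|$. Hence $\|D^jF\|^2\le\Gamma_j(F)$.

Fix an integer $\ell$ with $\rho^{\ell-3}\ge N$. Write $F_t=e^{tL}F$ for smooth $F$.

**Lemma 3.** *If $F$ is 1-Lipschitz, then $\mathrm{Lip}(F_t)\le e^{-Nt/4}$. For $0<t\le t_1$ and $j\le\ell$, we have $\Gamma_j(F_t)\le Ct^{1-j}$.*

*Proof.* The Bakry–Émery theorem states that $\mathrm{Ric}-D^2U\ge\Lambda_0$ implies $\mathrm{Lip}(F_t)\le e^{-\Lambda_0t/2}\mathrm{Lip}(F)$ [15]. Here $\mathrm{Ric}=N-2$, so (7) allows $\Lambda_0=N/2$.

For the second claim we first show that, for a unit tangent vector $w$,
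$$\Big(\sum_\alpha(w\cdot D\Omega_{\alpha_1}\cdots\Omega_{\alpha_i}U)^2\Big)^{1/2}\lesssim N^{1-\gamma/5}N^{(i-1)/2}.\tag{8}$$
The chain rule produces boundedly many terms of the forms
$$\nabla^{j+1}U[w,A_{I_1}J,\dots,A_{I_j}J],\qquad \nabla^jU[A_{I_1}w,A_{I_2}J,\dots,A_{I_j}J].$$
Here $I_1,\dots,I_j$ partition the $i$ indices, and $A_I$ is a product of generators. For a unit vector $e$ we have $\sum_\alpha(z\cdot A_\alpha e)^2\le\|z\|^2$ and $\sum_\alpha\|A_\alpha e\|^2=N-1$. The map $z\mapsto(z\cdot A_Ie)_\alpha$ therefore has norm at most $N^{(|I|-1)/2}$. Each term is thus at most $N^{(i-j)/2}$ times the left side of (7), which proves (8).

Rotations commute with $\Delta$, and $\Omega(DU\cdot DF)=D\Omega U\cdot DF+DU\cdot D\Omega F$. With $\Gamma_j=\Gamma_j(F_t)$, equation (8) gives
$$(\partial_t-L)\Gamma_j\le-\Gamma_{j+1}+O^*(N^{1-\gamma/5})\sum_{i=1}^jN^{(i-1)/2}\sqrt{\Gamma_j\Gamma_{j-i+1}}.$$
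In $\Phi=\sum_{j=1}^\ell t^{j-1}\Gamma_j/(j-1)!$, the negative terms cancel the derivatives of the powers of $t$. Since $Nt\le(\log N)^2$, we obtain $(\partial_t-L)\Phi\le O^*(N^{1-\gamma/5})\Phi$. The maximum principle yields $\Phi\le2$ up to time $t_1$. ∎

### 3.4 Evolution equation for the student

Let the updates (1) occur at the times of a Poisson process of rate $1/h$, where $h=c\eta^2$. If $J'_\mu$ is the result of updating $J$ with example $\mu$, the generator and the variance rate are
$$\mathcal GF=\frac1{hP}\sum_\mu[F(J'_\mu)-F(J)],\qquad Q(F)=\frac1{hP}\sum_\mu[F(J'_\mu)-F(J)]^2.$$

**Lemma 4.** *Let $F$ be 1-Lipschitz, $t_0\le t\le t_1$ and $|R|\le R_0$. Then*
$$(\mathcal G-L)F_t=\frac1{2c}\langle T,D^2F_t\rangle+O^*\Big(\frac{R_0^{k-2}}{\sqrt t}+\frac{\eta\sqrt N}{t}\Big),\tag{9}$$
$$Q(F_t)=\|DF_t\|^2+O^*\big(\delta+R_0^{k-2}+\eta\sqrt{N/t}\big).\tag{10}$$

*Proof.* The vector $\xi=\eta f_\mu\Pi x_\mu$ has length $O^*(\eta\sqrt N)$. The update follows the great circle in direction $\xi$ for a distance $\arctan\|\xi\|$. Replacing this distance by $\|\xi\|$ changes $\mathcal GF_t$ by $O^*(\eta N^{3/2})=O^*(\eta\sqrt N/t)$.

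Now expand $F_t$ along the great circle. The first order gives $\frac12DU\cdot DF_t$ exactly. By (5) and Lemma 3, the second order gives
$$\tfrac12\Delta F_t+\tfrac1{2c}\langle T,D^2F_t\rangle+O(R_0^{k-2}t^{-1/2}).$$
Put $\vartheta=\eta\sqrt{N/t}\le1/\rho$. By Lemmas 2 and 3, an order $3\le j<\ell$ contributes
$$O^*\big(\eta^{j-2}N^{(j-2)/2}t^{-(j-1)/2}\big)=O^*\big(\vartheta^{j-3}\eta\sqrt N/t\big).$$
The remainder of order $\ell$ is $O^*(N\vartheta^{\ell-3}\eta\sqrt N/t)$, and $N\vartheta^{\ell-3}\le1$. This proves (9).

For (10), apply the same expansion at $J$ to $(F_t-F_t(J))^2$. Its gradient at $J$ vanishes and its Hessian is $2DF_t\otimes DF_t$. Since $\|T\|_{\rm op}\lesssim\delta$, the second order gives $\|DF_t\|^2+O^*(\delta+R_0^{k-2})$. Along each step, $|F_t-F_t(J)|\lesssim\sqrt t$. All the other errors are therefore those above multiplied by $O^*(\sqrt t)$. ∎

Let $\zeta$ be the first time at which $|R|>R_0$. Define $X_t$ to follow the Poissonized student until $\zeta$ and the diffusion $L$ afterwards. For $0\le r-r'\le t_1-t_0$, Dynkin's formula gives
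$$F_{t_0}(X_r)=F_{t_0+r-r'}(X_{r'})+\int_{r'}^r\mathbf 1_{\tau<\zeta}\,(\mathcal G-L)F_{t_0+r-\tau}(X_\tau)\,d\tau+\mathcal M.\tag{11}$$
By (9), (3) and $\|T\|\lesssim\delta\sqrt N$, the integral is $O^*(\delta)$. The martingale term $\mathcal M$ has jumps $O^*(\eta\sqrt N)$. By (10), its predictable quadratic variation is $O^*(1/N)$.

A martingale with jumps at most $a$ and predictable quadratic variation at most $V$ satisfies $\Pr(|\mathcal M|>z)\le2e^{-z^2/(2V+2az)}$ [16]. Hence $\mathcal M=O^*(N^{-1/2})$, both in conditional $L^2$ and outside an event of probability smaller than any power of $1/N$.

The two ends of (11) are easily controlled. By Lemma 3, $F_{t_1}-\nu(F)$ is smaller than any power of $1/N$. Also $|LF_t|\lesssim\sqrt{N/t}$, so
$$|F-F_{t_0}|\lesssim\sqrt{Nt_0}=\rho\eta N.$$
If $F=w\cdot J$ is linear, then $|LF|\le CN$, and this improves to
$$|F-F_{t_0}|\lesssim(\rho\eta N)^2\lesssim\delta.\tag{12}$$

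For $t\ge2t_1$, let $E_t$ denote expectation given the examples and the history up to time $t-2t_1$. Taking $r-r'=t_1-t_0$ in (11) proves the following lemma.

**Lemma 5.** *For 1-Lipschitz $F$ and $r\in[t-t_1,t]$,*
$$|E_tF(X_r)-\nu(F)|\lesssim\rho\eta N,\qquad \big(E_t[F(X_r)-\nu(F)]^2\big)^{1/2}\lesssim N^{-1/2}+\rho\eta N.$$
*For linear $F$, the term $\rho\eta N$ may be replaced by $\delta$ in both bounds.*

### 3.5 Direction cosine of each brother

**Lemma 6.** *With probability tending to one, $|R(X_t)|\lesssim N^{-1/2}$ for all $t\le2Kh$. In particular, $\zeta>2Kh$.*

*Proof.* Take $F=R$. We first show that
$$\sup_{t\le t_1}|\omega(F_t)|\lesssim N^{-1/2}.\tag{13}$$
Let $J^\perp=J-RB$ and $U^0(J)=2\Xi(J^\perp)/(c\eta)$. Let $X^0$ be the Langevin diffusion with potential $U^0$, started from $\omega$. Reflection symmetry gives $ER(X_t^0)=0$. Since $\nabla U^0\perp B$ and $\|\nabla U^0\|=o(N)$, the generator of $X^0$ applied to $R^2$ is at most $1-NR^2/2$. Hence $ER(X_t^0)^2\le2/N$.

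Duhamel's formula and Lemma 3 give
$$|\omega(F_t)|\le\tfrac12\int_0^{t_1}E\|D(U-U^0)(X_r^0)\|\,dr.$$
Lemma 2 gives
$$\|D(U-U^0)\|\lesssim\eta^{-1}\big(|B\cdot\nabla\Xi(J^\perp)|+\delta|R|+R_0^{k-1}\big).$$
Here $B\cdot\nabla\Xi(J^\perp)=P^{-1}\sum_\mu y_\mu v_\mu\sigma'(J^\perp\cdot x_\mu)$.

The diffusion $X^0$ depends on the examples only through $(y_\mu,x_\mu^\perp)$. Given these variables, the $v_\mu$ are independent, and they are centered by (A1). Averaged over the examples, this sum evaluated at $X_r^0$ therefore has second moment $O(1/P)$. By Markov's inequality, with probability tending to one,
$$\sup_{t\le t_1}|\omega(F_t)|\lesssim\frac{t_1}{\eta}\big(\delta N^{-1/2}+R_0^{k-1}\big)\lesssim(\varepsilon+\rho^ks)N^{-1/2}.$$
This proves (13). Taking $t=t_1$ also gives $|\nu(R)|\lesssim N^{-1/2}$.

Now use (11) and (12). For $r\ge t_1-t_0$, choose $r'=r-t_1+t_0$. For smaller $r$, choose $r'=0$, and use (13) together with concentration of Lipschitz functions under $\omega$. In both cases $|R(X_r)|\lesssim N^{-1/2}$, with failure probability smaller than any power of $1/N$.

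Take a union bound over a time grid of spacing $h$. Between grid points, $R$ changes by $O^*(\eta\sqrt N)$, with a failure probability of the same kind. Finally, $R_0$ exceeds $N^{-1/2}$ by a power of $N$. ∎

### 3.6 Second moments in the even case

Lemma 5 is accurate enough for odd $k$. For even $k$ we need a finer estimate.

**Lemma 7.** *For even $k$ and $t\ge2t_1$,*
$$N\big\|E_t[X_tX_t^{\mathsf T}]-\nu(JJ^{\mathsf T})\big\|_{\rm op}\lesssim\delta\rho^2N^{\gamma/2}.$$
*By (4), this is $o(s)$.*

*Proof.* Fix $F=w\cdot J$ with $\|w\|=1$. Put $\Lambda=\rho N^{\gamma/4}$ and $G_\tau=\langle T,D^2F_\tau\rangle$. We claim that, for $0<\tau\le t_1$,
$$\|D^2F_\tau\|_{\rm op}\lesssim\Lambda,\qquad \mathrm{Lip}(G_\tau)\lesssim\delta\sqrt N\,\Lambda\tau^{-1/2}.\tag{14}$$

Lemma 2 and (4) give $\|\nabla^3U\|_{\rm op}\lesssim(\delta+R_0^{k-3})/\eta\lesssim N\Lambda$. For $\|A\|_{\rm op}\le1$,
$$(\partial_\tau-L)\Omega_AF_\tau=\tfrac12D\Omega_AU\cdot DF_\tau.$$
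Let $n(\tau)=\sup_A\mathrm{Lip}(\Omega_AF_\tau)$, which bounds $\|D^2F_\tau\|_{\rm op}$. The right side above has Lipschitz constant $O^*(N\Lambda+N^{1-\gamma/5}n(\tau))$. Since $n(0)\le1$, Duhamel's formula and Gronwall's inequality give $n\lesssim\Lambda$.

Duhamel's formula, now with the case $j=2$ of Lemma 3, then gives
$$\|D^2\Omega_AF_\tau\|\lesssim\tau^{-1/2}+N\Lambda\sqrt\tau\lesssim\Lambda\tau^{-1/2}.$$
Differentiating $G_\tau$ along a rotation yields
$$\Omega_AG_\tau=\langle T,D^2\Omega_AF_\tau\rangle+\langle\Omega_AT+TA-AT,\,D^2F_\tau\rangle.$$
The matrix $\Omega_AT$ has the form $T_3[AJ]$. Both matrices paired with Hessians thus have norm $O^*(\delta\sqrt N)$, by Lemma 2. This proves (14).

Since $\sigma$ is even, $U$ and $T$ are even in $J$, while $F_\tau$ and $G_\tau$ are odd. Hence $\nu(F_\tau)=\nu(G_\tau)=0$. Write $r=t+t_0-\tau$. Dynkin's formula for $F_\tau^2$ gives, up to an error smaller than any power of $1/N$,
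$$E_tF_{t_0}(X_t)^2=\int_{t_0}^{t_1}E_t\Big[\mathbf 1_{r<\zeta}\big(2F_\tau(\mathcal G-L)F_\tau+Q(F_\tau)\big)+\mathbf 1_{r\ge\zeta}\|DF_\tau\|^2\Big](X_r)\,d\tau.$$
To the same accuracy, $\nu(F^2)=\int_0^{t_1}\nu(\|DF_\tau\|^2)\,d\tau$. We compare these expressions using Lemma 5, whose $L^2$ bound is $O^*(N^{-1/2})$ by (4). There are five errors.

1. By (14), $F_\tau$ and $G_\tau$ have $L^2$ norms $O^*(N^{-1/2})$ and $O^*(\delta\Lambda\tau^{-1/2})$. Their product integrates to $O^*(\delta\Lambda/N)$.
2. The remainder in (9), multiplied by $F_\tau$, contributes $O^*((R_0^{k-2}+\eta N)/N)$.
3. Replacing $Q(F_\tau)$ by $\|DF_\tau\|^2$ costs $O^*((\delta+R_0^{k-2}+\eta N)/N)$, by (10).
4. The function $\|DF_\tau\|^2$ has Lipschitz constant $O^*(\Lambda)$. Replacing its conditional mean by its $\nu$-mean costs $O^*(\Lambda\rho\eta N/N)$.
5. The interval $[0,t_0]$ and the replacement of $F_{t_0}$ by $F$ cost $O^*(t_0+(\rho\eta N)^2N^{-1/2})$, by (12).

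Each is $O^*(\Lambda\rho\eta N/N)$, and $\Lambda\rho\eta N=\delta\rho^2N^{\gamma/2}$. The bounds are uniform in $w$. ∎

### 3.7 Gibbs averages

We now average over the examples. Put $Y(J)=NJJ^{\mathsf T}-I$.

**Lemma 8.** *In probability,*
$$\nu(J)=\frac{2b}{c}\,k!!\,\frac{s}{\sqrt N}\,(B+o(1))\qquad(k\text{ odd}),$$
$$\nu(Y)=\frac{2b}{c}\,k\,(k-1)!!\,s\,(BB^{\mathsf T}+o(1))\qquad(k\text{ even}),$$
*in Euclidean norm and operator norm, respectively.*

*Proof.* Let $\lambda=2/(c\eta P)\asymp\varepsilon\delta$, so that $P\lambda^2\asymp\varepsilon^2N$. Define
$$g_\mu(J)=\frac{e^{\lambda y_\mu\sigma(J\cdot x_\mu)}}{E_Ze^{\lambda y_\mu\sigma(Z)}}-1,\qquad \bar g=Eg_\mu,\qquad \psi_\mu=\frac{g_\mu-\bar g}{1+\bar g},\qquad W=\prod_\mu(1+\psi_\mu).$$
Then $e^U\propto e^VW$, where
$$V=P\log(1+\bar g)-\lambda P\bar H+\lambda P\chi(R/R_0)\bar H$$
is a nonrandom function of $R$. Let $d\tilde\omega\propto e^Vd\omega$, so that $\nu(\cdot)=\tilde\omega(\,\cdot\,W)/\tilde\omega(W)$.

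*The signal.* We have $g=\lambda y\sigma(u)+O(\lambda^2y^2e^{C\lambda|y|})$ and $E_0[g\,|\,y]=0$. Lemma 1 gives $\bar g=\lambda\bar H+O(\lambda^2|R|^k)$. Hence $V=\lambda P\chi\bar H+O(\varepsilon^2N|R|^k)$.

Put $z=\sqrt NR$, which is sub-Gaussian and asymptotically normal under $\omega$. Then $|V|\le o(1)(1+z^2)$, and in every fixed $L^p(\omega)$,
$$e^V-1=\frac{2b}{c}\,s\,(z^k+o(1)).\tag{15}$$
The measure $\tilde\omega$ is invariant under orthogonal maps fixing $B$. For odd $k$ we have $EZ^{k+1}=k!!$. For even $k$ we have $EZ^{k+2}-EZ^k=k(k-1)!!$. The two claimed formulas thus hold with $\tilde\omega$ in place of $\nu$.

*The two-replica kernel.* At fixed $y$, the Hermite coefficients of $g$ in $u$ have squared sum $O(\lambda^2y^2e^{C\lambda|y|})$. The coefficient of degree $0$ vanishes, and those of degree below $k$ are $O(\lambda^2y^2e^{C\lambda|y|})$. Let $\Psi=E[\psi(J)\psi(J')]$. Mehler's formula and Lemma 1 give
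$$P|\Psi|\le C\big(\varepsilon^2N\varrho^k+\varepsilon^4\delta^2N|q|\big).\tag{16}$$
If $\sigma$ is even, $q^2$ replaces $|q|$. The same bound holds for $P\,E[g(J)g(J')]$ and $P\,\mathrm{Cov}(g(J),g(J'))$.

The right side of (16) is at most $o(1)(1+N\varrho^2)$, and $\sqrt N\varrho$ is sub-Gaussian under $\omega\otimes\omega$. Therefore $e^{P|\Psi|}$ is bounded in every fixed $L^p$. The right side itself has $L^p$ norm $O(\Theta)$, where
$$\Theta=\varepsilon^2N^{1-k/2}+\varepsilon^4\delta^2\sqrt N\quad(k\text{ odd}),\qquad \Theta=\varepsilon^2N^{1-k/2}+\varepsilon^4\delta^2\quad(k\text{ even}).$$
In both cases $\Theta=o(1)$. Since $EW=1$ and $E[W(J)W(J')]=(1+\Psi)^P$, Hölder's inequality gives $\tilde\omega(W)\to1$ in $L^2$.

*Odd Case.* Similarly,
$$E\|\tilde\omega(J(W-1))\|^2=\iint q\,[(1+\Psi)^P-1]\,d\tilde\omega\,d\tilde\omega\le CN^{-1/2}\Theta\le C\frac{s^2}{N}N^{-\gamma}.$$
This is negligible compared with the squared signal.

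*Even Case.* Here $\Theta\le Cs^2N^{-\gamma}$ and $N\Theta=o(1)$. Also $\langle Y(J),Y(J')\rangle=N^2q^2-N$ has $L^p$ norm $O(N)$. We split $\tilde\omega(Y(W-1))$ into three parts.

First, $\tilde\omega(Y(W-1-\sum_\mu\psi_\mu))$ has mean squared Frobenius norm
$$\iint(N^2q^2-N)\,[(1+\Psi)^P-1-P\Psi]\,d\tilde\omega\,d\tilde\omega\le CN\Theta^2=o(s^2).$$

Second, replace $\sum_\mu\tilde\omega(Y\psi_\mu)$ by $\sum_\mu\omega(Y(g_\mu-\bar g))$. By (15), the weight $e^V/[(1+\bar g)\omega(e^V)]$ is $1+O(s)$ in $L^p$. The difference therefore has mean squared Frobenius norm $O(Ns^2\Theta)=o(s^2)$.

The remaining part is $\sum_\mu(Y_\mu-EY_\mu)$, where $Y_\mu=\omega(Yg_\mu)$. Symmetry and tracelessness give
$$Y_\mu=\alpha_\mu(N\hat x_\mu\hat x_\mu^{\mathsf T}-I),\qquad \hat x_\mu=x_\mu/\|x_\mu\|,$$
for a scalar $\alpha_\mu$. In particular, $\|Y_\mu\|_{\rm op}\le2\sup|g_\mu|$.

The kernel bound gives $P\,E\|Y_\mu\|^2\le CN\Theta$, that is, $PN\,E\alpha_\mu^2\le C\Theta$. Moreover, $Y_\mu^2\preceq\alpha_\mu^2(N^2\hat x_\mu\hat x_\mu^{\mathsf T}+I)$. For a fixed unit vector $w$, we have $(w\cdot\hat x_\mu)^2\le(\log N)^2/N$ outside an event of probability smaller than any power of $1/N$. Hence $P\|EY_\mu^2\|_{\rm op}\lesssim\Theta$.

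For independent centered symmetric matrices $Z_\mu$, it is known [17] that
$$E\Big\|\sum Z_\mu\Big\|_{\rm op}\le C\sqrt{\log N}\,\Big\|\sum EZ_\mu^2\Big\|_{\rm op}^{1/2}+C\log N\,\big(E\max_\mu\|Z_\mu\|_{\rm op}^2\big)^{1/2}.$$
The remaining part is therefore $O^*(\sqrt\Theta+\lambda)=O^*(sN^{-\gamma/2})$ in expectation. ∎

## 4. Results and Discussion

**Theorem.** *Assume (A1) and (A2), and choose $P$, $\eta$ and $K$ as in §2. As $N\to\infty$, the following hold in probability.*

*(i) Every brother stays at chance level: for a constant $C$,*
$$\Pr\Big[\max_{m<K}|B\cdot J^m|\le(\log N)^CN^{-1/2}\Big]\to1.$$

*(ii) For odd $k$,*
$$\bar J=\frac{2b\,k!!}{c\,\eta N^{(k+1)/2}}\,(B+o(1)),\qquad\text{and hence}\qquad B\cdot J_E\to1.$$

*(iii) For even $k$, in operator norm,*
$$NM-I=\frac{2b\,k\,(k-1)!!}{c\,\eta N^{k/2}}\,(BB^{\mathsf T}+o(1)),\qquad\text{and hence}\qquad |B\cdot J_E|\to1.$$

*Proof.* With probability tending to one, $K$ updates occur before time $2Kh$. Lemma 6 then proves (i) and shows that $X$ follows the true student throughout.

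Let $\phi(J)=J$ or $JJ^{\mathsf T}$, so that $\|\phi\|=1$. The holding times are independent exponential variables, independent of the sequence $J^m$. Thus $K^{-1}\sum_m\phi(J^m)$ differs from $(Kh)^{-1}\int_0^{Kh}\phi(X_t)\,dt$ by $O(K^{-1/2})$ in probability. The initial interval $[0,2t_1]$ contributes $O(t_1/(Kh))$.

The variables $\phi(X_t)-E_t\phi(X_t)$ are orthogonal at time separations of at least $2t_1$. Their time average therefore has $L^2$ norm $O(\sqrt{t_1/(Kh)})$. Since $K\ge NP^2$, all these errors are $O^*(\varepsilon\delta/N)$.

For odd $k$, Lemma 5 gives $\|E_tX_t-\nu(J)\|\lesssim\delta$. By (4), this is $o(s/\sqrt N)$, and Lemma 8 proves (ii).

For even $k$, Lemma 7 and $\varepsilon\delta\asymp sN^{-\gamma}$ give $\|NM-I-\nu(Y)\|_{\rm op}=o(s)$. Lemma 8 proves the formula in (iii). Since $b>0$, the top eigenvector converges to $\pm B$. ∎

As an example, take the teacher of [1],
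$$y=\mathrm{sgn}\big((v-a)v(v+a)\big),$$
at its critical threshold $a=\sqrt{2\ln2}$. Then $E[yv]=\sqrt{2/\pi}\,(2e^{-a^2/2}-1)=0$, and $E[v^2-1\,|\,y]=0$ by symmetry. On the other hand, $E[y(v^3-3v)]=a^2\sqrt{2/\pi}>0$. Thus $k=3$.

The activation $\sigma(u)=2e^{-3/2}\sin u-\sin2u$ satisfies (A2), since $E\sigma'(Z)=0$ and $E\sigma'''(Z)=6e^{-2}$. With the classifier of §3.1, the theorem gives
$$\epsilon_g(J^m)\to\tfrac12\ \text{ uniformly in }m<K,\qquad \epsilon_g(J_E)\to0.$$
The gain from the ensemble is no longer a finite factor, and no choice of stopping time can reproduce it.

The results can be compared as follows. Logarithmic factors and $N^\gamma$ are omitted.

| Method | Examples | Added to plain SGD |
|---|---|---|
| Online SGD, last student [5] | $N^{k-1}$ | nothing |
| Smoothed online SGD [7] | $N^{k/2}$ | smoothing of the loss |
| Averaged Langevin dynamics [9] | $N^{\lceil k/2\rceil}$ | injected noise, full-batch gradients, averaging |
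| This paper | $N^{\lceil k/2\rceil}$ | reuse of examples, averaging |

For $k\ge4$, our exponent is strictly smaller than that of online SGD. For even $k$, it matches the lower bounds of [8].

The proof also explains the choice of learning rate. The signal is proportional to $1/\eta$, whereas the error caused by anisotropic SGD noise is of order $\delta$, which favors a small $\eta$. The Gibbs measure must nevertheless stay at high temperature, which in our argument requires $\eta\gg(NP)^{-1/2}$. Equation (2) lies in the window between these requirements.

The theorem has some limitations. It loses a factor $N^\gamma$ in the number of examples. It requires more smoothness than [9], and an even activation for even $k$. For odd $k$, Wei, Damian and Lee save a further factor $\sqrt N$ by using a weaker average to start a second, online stage. We have not proved that refinement for SGD. Finally, unlike the student of [1], ours reuses its examples and keeps its length fixed.

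## 5. Conclusion

We have analyzed time-domain ensemble learning for a nonlinear student trained by plain SGD with a constant learning rate. Although the noise of SGD is neither isotropic nor independent of the data, the brothers reproduce the relevant moments of a high-temperature Gibbs measure to a precision finer than the teacher's signal. From $N^{\lceil k/2\rceil+\gamma}$ examples, the ensemble recovers the teacher while every brother remains at chance level. For smooth students, this shows that the noise injected by Wei, Damian and Lee is unnecessary, as they conjectured.
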